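# Rubber maps to $\mathbb P^1$ in every chamber: recursion, wall-crossing, and a uniform Gaussian law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kannan computed the Euler characteristic of the space of genus-zero rubber maps to $\mathbb P^1$ in one resonance chamber. We give a recursion for the Grothendieck class in every chamber and a wall-crossing formula. Uniformly over all chambers, we determine the Euler characteristic up to a polynomial factor, and prove that the Betti numbers are $\gamma$-positive and satisfy a local central limit theorem. In Kannan's chamber we obtain a complete asymptotic expansion with an explicit constant.

## 1. Introduction

Let $n\ge3$ and $\mathbf x\in\mathbb Z^n$, and put $x_S=\sum_{i\in S}x_i$. As in [Ka], we assume throughout that $x_{[n]}=0$ and that $x_S\neq0$ for every other nonempty $S$. The signs of the $x_S$ determine the *resonance chamber* of $\mathbf x$. The *central chamber* contains $(n-1,-1,\dots,-1)$.

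Let $\overline{\mathcal M}(\mathbf x)$ be the (normal) coarse space of genus-zero rubber stable maps with ramification $\mathbf x$ over $0$ and $\infty$. It is a projective toroidal modification of $\overline{\mathcal M}_{0,n}$ with finite quotient singularities [CMR, Ka], of dimension $d=n-3$. Its class in $K_0(\mathsf{Var}/\mathbb C)$ is a polynomial $P_{\mathbf x}(q)$ in $q=[\mathbb A^1]$. By purity the odd cohomology vanishes and $P_{\mathbf x}(q)=\sum_k b_{2k}(\mathbf x)q^k$. Put $\chi(\mathbf x)=P_{\mathbf x}(1)$, and write $\chi_n=\chi(n,-1,\dots,-1)$.

### Previous results

Kannan [Ka] wrote $P_{\mathbf x}$ as a sum over strata and deduced that it is constant on chambers. Rust [R] proved an analogue for toric surfaces. Kannan's main theorem computes $\chi_n$ from a generating function $\Psi(s,t)$ satisfying
$$\partial_s\Psi=\nu(t+\Psi),\qquad \nu(t)=(1+t)\log(1+t)-t. \tag{1}$$
(The arXiv version prints a different right side, because a factor $(j-2)!$ is dropped from $\nu^{(j)}$. His Bell-polynomial recursion gives (1).) He asked for a wall-crossing formula, an equivariant version, and the asymptotics of $\chi_n$. He also conjectured that $\chi(\overline{\mathcal M}_{0,n+1})/\chi_n\to0$.

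The later results on $P_{\mathbf x}$ that I know all concern the central chamber. Kannan and Kühne [KK], using [DRZ], identified $P_{\mathbf x}$ there with the Chow polynomial of the braid matroid, computed earlier in [GS]. They also found a functional equation for the equivariant Chow polynomial. The Chow polynomial is $\gamma$-positive [FMSV] and real-rooted [CFL], and its normalized coefficients have variance at most $(d+2)/12$ [CL]. For the different space $\overline{\mathcal M}_{0,n}$, asymptotic normality of the Betti numbers is due to Choi and Kiem [CK].

### New results

Let $\chi(\mathbf x;k)$ be the Euler characteristic of the locus where the stabilized source has $k$ components. Put $\Psi_{\mathbf x}(s)=\sum_{k\ge1}\chi(\mathbf x;k)s^k/k!$.

In the ring $\mathbb Q[q][t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$, write $t_S=\prod_{i\in S}t_i$. Let $\Pi_\pm$ be the projection onto the monomials $t_S$ with $\pm x_S>0$. Put
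$$g(u)=\frac{(1+u)^q-1}{q}-u.$$
Let $\mathcal L$ be the $\mathbb Q[q]$-linear functional on polynomials in $r$ given by $\mathcal L\binom rk=(q-1)^{-k}$.

**Theorem A (all chambers).**

(a) We have
$$\Psi_{\mathbf x}'=\sum_\pi(-1)^{|\pi|-3}(|\pi|-3)!\prod_{B\in\pi,\ |B|\ge2}\Psi_{(\mathbf x|_B,\,-x_B)}.$$
The sum is over set partitions $\pi$ of $[n]$ with at least three blocks, such that $x_B<0$ for every non-singleton block $B$.

(b) For each $r\ge1$ the system
$$U_j=t_1+\dots+t_n+\sum_{i=1}^{j-1}\Pi_+g(U_i)+\sum_{i=j+1}^{r}\Pi_-g(U_i)\qquad(1\le j\le r) \tag{2}$$
has a unique solution without constant terms. Put $u_S(j)=[t_S]\,g(U_j)$. Then $Z_{\mathbf x}(r)=\sum_{j=1}^r u_{[n-1]}(j)$ is a polynomial in $r$, and $P_{\mathbf x}=\mathcal LZ_{\mathbf x}$.

(c) Suppose that $\mathbf x$ and $\mathbf y$ are separated only by the wall of $S$, with $x_S>0>y_S$. Then
$$P_{\mathbf x}-P_{\mathbf y}=\mathcal L\sum_{1\le i<j\le r}\bigl(u_S(i)\,u_{S^c}(j)-u_{S^c}(i)\,u_S(j)\bigr).$$
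Here $u_S$ and $u_{S^c}$ depend only on the smaller ramification data $\mathbf z|_S$ and $\mathbf z|_{S^c}$ respectively, where $\mathbf z$ is a generic point of the common facet of the two chambers.

Part (a) specializes to (1) in the central chamber. Proposition 1 gives the equivariant form of (b).

Let $N(\mathbf x)$ be the number of zero-dimensional strata of $\overline{\mathcal M}(\mathbf x)$. Equivalently, it is the number of trivalent tropical covers, counted without multiplicity.

**Theorem B (Euler characteristic).** For every $\mathbf x$,
$$\frac{N(\mathbf x)}{n^3}\le\chi(\mathbf x)\le N(\mathbf x)\qquad\text{and}\qquad N(\mathbf x)\ge\frac{(n-1)!\,(n-2)!}{2^{n-2}}.$$
The last inequality is an equality in the central chamber.

Since $\chi(\overline{\mathcal M}_{0,n})\le(2n-5)!!$, Kannan's limit conjecture follows, uniformly over all chambers.

Call a polynomial *$\gamma$-positive with centre $D/2$* if it is a nonnegative combination of the polynomials $q^i(1+q)^{D-2i}$.

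**Theorem C (Betti numbers).** For every $\mathbf x$, the polynomial $P_{\mathbf x}$ is $\gamma$-positive with centre $d/2$. For every $k$,
$$\frac{b_{2k}(\mathbf x)}{\chi(\mathbf x)}=\sqrt{\frac6{\pi n}}\,\exp\Bigl(-\frac{6(k-d/2)^2}{n}\Bigr)+O\Bigl(\frac{\sqrt{\log n}}{n}\Bigr).$$
This distribution has variance $n/12+O(\sqrt{n\log n})$. The implied constants are absolute; in particular, they do not depend on $\mathbf x$.

Finally, define the convergent series
$$\beta(t)=\sum_k\beta_kt^k=\exp\int_0^t\Bigl(\frac2{u^2}+\frac2{3u}-\frac1{\nu(u)}\Bigr)du=1+\frac t9-\frac{8t^2}{405}+\cdots,$$
and write $1/\beta(t)=\sum_j\tilde\beta_jt^j$.

**Theorem D (central chamber).** The constant $C=\sum_{k\ge0}2^k\beta_k/\Gamma(k+\frac43)$ is positive. For every fixed $p\ge1$,
$$\chi_n=\frac{C\,n!}{2^{n-1}}\Bigl(\sum_{j=0}^{p-1}2^j\tilde\beta_j\,\Gamma(n-j-\tfrac23)+O\bigl(\Gamma(n-p-\tfrac23)\bigr)\Bigr).$$
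In particular, $\chi_n\sim 2C\,(n!)^2\,2^{-n}n^{-5/3}$.

Numerically, $C\approx1.283$. In the central chamber $\chi/N\sim Cn^{-2/3}$, so some polynomial loss in Theorem B is necessary. I do not claim that the exponent $3$ is optimal.

## 2. Recursion and wall-crossing

A *tree* is a stable tree with $n$ labelled legs. Legs do not count as edges. Each leg or edge at a vertex $v$ determines a *branch* of $v$, namely the set $S\subset[n]$ of legs reached through it. The branch is *incoming* if $x_S>0$ and *outgoing* otherwise. This orients the edges, compatibly with contraction.

Let $e_k(T)$ be the number of surjections $V(T)\to[k]$ that increase strictly along edges. The bijective ones are called *rankings*, and $e(T)$ denotes their number. Put
$$f_T(q)=\sum_ke_k(T)(q-1)^{|V(T)|-k},\qquad a_k=[\mathcal M_{0,k}]=\prod_{i=2}^{k-2}(q-i),\qquad a_T=\prod_va_{\operatorname{val}v}.$$
Kannan [Ka, §2] shows that the locus with stabilized dual tree $T$ has class $a_Tf_T$, with one stratum for each of the above surjections. Hence
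$$P_{\mathbf x}=\sum_Ta_Tf_T,\qquad N(\mathbf x)=\sum_{T\text{ trivalent}}e(T). \tag{3}$$

**Proof of Theorem A.** (a) Setting $q=1$ gives
$$\Psi_{\mathbf x}=\sum_Ta_T(1)\,e(T)\,\frac{s^{|V(T)|}}{|V(T)|!}.$$
The branches at the first vertex of a ranking form a partition $\pi$ as in the statement. This vertex has weight $a_{|\pi|}(1)=(-1)^{|\pi|-3}(|\pi|-3)!$. Deleting it leaves one ranked tree for each datum $(\mathbf x|_B,-x_B)$ with $|B|\ge2$, and these rankings may be shuffled arbitrarily. The product rule for exponential generating functions gives (a).

(b) We have $g(u)=\sum_{k\ge2}(q-1)a_{k+1}u^k/k!$. Therefore
$$u_S(j)=\sum_{\pi}(q-1)a_{|\pi|+1}\prod_{B\in\pi}[t_B]U_j,$$
summed over partitions of $S$ with at least two blocks. By (2), the coefficient $[t_B]U_j$ is $1$ if $B$ is a singleton. Otherwise it is $\sum_{i<j}u_B(i)$ if $x_B>0$, and $\sum_{i>j}u_B(i)$ if $x_B<0$. Induction on $|S|$ gives existence and uniqueness.

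The same induction shows that $u_S(j)$ counts trees $T$ with legs $S\cup\{*\}$, equipped with a strictly increasing map $V(T)\to[r]$ that sends the vertex carrying $*$ to $j$. Each has weight $(q-1)^{|V(T)|}a_T$. Taking $*=n$ gives
$$Z_{\mathbf x}(r)=\sum_T(q-1)^{|V(T)|}a_T\sum_ke_k(T)\binom rk.$$
Applying $\mathcal L$ gives the first sum in (3).

(c) Only trees containing the edge $S|S^c$ change orientation, and only along that edge. Cutting it gives a tree counted by $u_S(i)$ and one counted by $u_{S^c}(j)$. The condition on their levels is $i<j$ for $\mathbf x$ and $j<i$ for $\mathbf y$. So the sum in (c) equals $Z_{\mathbf x}-Z_{\mathbf y}$. Finally, $u_S$ involves only the signs of $x_B$ for $B\subsetneq S$, which are those of $z_B$. ∎

For example, let $n=5$ and $S=\{1,2,3\}$, and suppose $\mathbf z|_S$ has signs $(+,+,-)$. The sum in (c) is $(q-1)^3\binom{r+1}3$, so $P_{\mathbf x}-P_{\mathbf y}=q$.

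### The equivariant form

Let $\operatorname{Aut}(\mathbf x)=\prod_cS_{n_c}$, where $n_c$ entries of $\mathbf x$ equal $c$. Take power sums $p_{k,c}$ for each value $c$, and give $p_{k,c}$ *charge* $kc$. Now let $\Pi_\pm$ project onto positive or negative charge. Plethysm is defined by $p_k\circ p_{l,c}=p_{kl,c}$ and $p_k\circ q=q^k$.

Let $\mathsf G$ be the part of degree at least $3$ of
$$\frac{1+p_1}{q(q+1)}\prod_{k\ge1}(1+p_k)^{\frac1k\sum_{l\mid k}\mu(k/l)q^l},$$
and put $\mathsf g=\partial\mathsf G/\partial p_1$. By Getzler [Ge], $\mathsf G/(q-1)$ is the sum of the equivariant Serre characteristics of the spaces $\mathcal M_{0,k}$.

**Proposition 1.** Solve (2) with $\sum_c p_{1,c}$ in place of $\sum_i t_i$ and $\mathsf g\circ U_i$ in place of $g(U_i)$. The $\operatorname{Aut}(\mathbf x)$-equivariant Poincaré polynomial of $\overline{\mathcal M}(\mathbf x)$ is obtained by applying $\mathcal L$ to the part of multidegree $(n_c)_c$ of
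$$\sum_j\mathsf G\circ U_j-\sum_{i<j}\Pi_+(\mathsf g\circ U_i)\,\Pi_-(\mathsf g\circ U_j).$$

*Proof.* A stratum with tree $T$ and $k$ levels is a torus torsor over $\prod_v\mathcal M_{0,\operatorname{val}v}$. The torus has rational cocharacter space $\mathbb Q^{V(T)}/\mathbb Q^k$: there is one scalar for the map on each component, modulo one for each level. The stabilizer of the stratum permutes $V(T)$ and fixes every level. By the Leray spectral sequence, the equivariant Serre characteristic of the stratum is $(q-1)^{-k}$ times that of $\prod_v(\mathbb C^*\times\mathcal M_{0,\operatorname{val}v})$.

The Serre characteristic takes composition of $\mathbb S$-spaces to plethysm [GP]. So, as in (b), the first sum counts trees with levels and a distinguished vertex, and the second counts those with a distinguished edge. An automorphism of an oriented tree reverses no edge, so its fixed locus is a nonempty subtree. It therefore fixes exactly one more vertex than it fixes edges. Hence the difference gives the required trace for every permutation. ∎

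## 3. A decomposition without cancellation

The terms of (3) have mixed signs, so we regroup them. Put
$$\ell_T=\sum_{F\subseteq E(T)}(-1)^{|F|}f_{T/F},\qquad\text{so that}\qquad f_T=\sum_{F\subseteq E(T)}\ell_{T/F}. \tag{4}$$
Let $\bar a_k=[\overline{\mathcal M}_{0,k}]$ and $\bar a_T=\prod_v\bar a_{\operatorname{val}v}$. Then $\bar a_T$ is the sum of $a_{T'}$ over all $T'$ that contract to $T$. Hence
$$P_{\mathbf x}=\sum_T\bar a_T\,\ell_T. \tag{5}$$

**Lemma 2.** The polynomial $\ell_T$ is $\gamma$-positive with centre $|E(T)|/2$.

*Proof.* Consider the simplicial cone
$$\sigma_T=\{y\in\mathbb R^{V(T)}/\mathbb R\mathbf 1:\ y_u\le y_v\text{ for each edge }u\to v\}\cong\mathbb R_{\ge0}^{E(T)}.$$
The hyperplanes $y_u=y_v$, for all pairs of vertices, cut it into a simplicial fan $\Sigma_T$. The rays are the indicator vectors $\mathbf 1_I$ of proper nonempty up-sets $I$, and the cones correspond to chains of up-sets.

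The $h$-polynomial of a triangulated ball is the sum of $(q-1)^{\operatorname{codim}}$ over its interior faces. For $\Sigma_T$ this sum is $f_T$. On the face where the coordinates in $F$ vanish, $\Sigma_T$ restricts to $\Sigma_{T/F}$. Thus $\ell_T$ is Stanley's local $h$-polynomial [St] of $\Sigma_T$.

We claim that, for any oriented tree, $\Sigma_T$ arises from $\sigma_T$ by successive edge subdivisions. Ignore the legs and induct on the number of vertices. Let $v$ have a unique neighbour $u$. Reversing all edges if necessary, assume $u\to v$. Identify $\sigma_{T-v}$ with the face $y_v=y_u$. By induction, edge subdivisions produce the join of $\Sigma_{T-v}$ with the ray $\mathbf 1_v$.

Now take the nonempty up-sets $I$ of $T-v$ with $u\notin I$, in order of decreasing size. For each, subdivide the edge $\{\mathbf 1_I,\mathbf 1_v\}$ at $\mathbf 1_I+\mathbf 1_v$. To see the effect, fix a maximal cone of the join, and let $u_1<\dots<u_k$ be the vertices of $T-v$ ranked above $u$ there. The first subdivision affecting this cone cuts it along $y_v=y_{u_1}$. Only the part $y_v\ge y_{u_1}$ still contains $\mathbf 1_v$. The next subdivision cuts that part along $y_v=y_{u_2}$, and so on. The result is $\Sigma_T$, which proves the claim.

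Iterated edge subdivisions have $\gamma$-positive local $h$-polynomial, by Athanasiadis [At, §6]. We recall the argument. Let $\Delta$ triangulate the simplex on a set $E$, with restrictions $\Delta_A$ for $A\subseteq E$. For a face $\sigma$, put
$$\ell(\Delta,\sigma)=\sum_{A:\ \sigma\in\Delta_A}(-1)^{|E\setminus A|}\,h(\operatorname{lk}_{\Delta_A}\sigma).$$
For the trivial triangulation this is $1$ if $\sigma=E$, and $0$ otherwise. Let $\Delta'$ be obtained by subdividing an edge $\epsilon$ with a new vertex $w$. Comparing links shows that $\ell(\Delta',\sigma)$ equals:

- $(1+q)\,\ell(\Delta,(\sigma-w)\cup\epsilon)$, if $w\in\sigma$ and $\sigma\cap\epsilon=\varnothing$;
- $\ell(\Delta,(\sigma-w)\cup\epsilon)$, if $w\in\sigma$ and $\sigma\cap\epsilon\ne\varnothing$;
- $\ell(\Delta,\sigma)+q\,\ell(\Delta,\sigma\cup\epsilon)$, if $w\notin\sigma$ and $\epsilon\in\operatorname{lk}_\Delta\sigma$;
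- $\ell(\Delta,\sigma)$, otherwise.

Each case preserves $\gamma$-positivity with centre $(|E|-|\sigma|)/2$. Take $\sigma=\varnothing$. ∎

Put $\delta(T)=d-|E(T)|=\sum_v(\operatorname{val}v-3)$. Let $\tau_k=(2k-5)!!$ be the number of trivalent trees with $k$ legs. Then $\tau_T=\prod_v\tau_{\operatorname{val}v}$ is the number of trivalent trees that contract to $T$.

**Lemma 3.** The polynomial $\bar a_T$ is $\gamma$-positive with centre $\delta(T)/2$, and
$$(2/3)^{\delta(T)}\le\bar a_T(1)/\tau_T\le(3/4)^{\delta(T)}.$$

*Proof.* It suffices to treat one vertex. Keel's recursion [Ke] states that $\bar a_3=1$ and
$$\bar a_{k+1}=(1+q)\bar a_k+\frac q2\sum_{j=2}^{k-2}\binom kj\bar a_{j+1}\bar a_{k-j+1}.$$
This gives $\gamma$-positivity, a result of [ACM].

Counting trivalent trees with a marked edge gives $\frac12\sum_j\binom kj\tau_{j+1}\tau_{k-j+1}=(k-3)\tau_k$. Set $q=1$ and substitute $c^{j-3}\tau_j$ for each $\bar a_j$ on the right of the recursion. The result is $c^{k-4}\tau_k\,(2c+k-3)$. Compare it with
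$$c^{k-2}\tau_{k+1}=c^{k-4}\tau_k\,\bigl(3c^2+2c^2(k-3)\bigr).$$
The former is at least the latter for $c=2/3$, and at most the latter for $c=3/4$. Both bounds follow by induction. ∎

Equation (5) and Lemmas 2 and 3 prove the $\gamma$-positivity in Theorem C.

## 4. Random ranked trees and Theorem B

Put $m=n-2$ and $N=N(\mathbf x)$. From now on, a *ranked tree* is a trivalent tree together with a ranking $v_1,\dots,v_m$ of its vertices. There are $N$ ranked trees.

**Lemma 4.** We have $N\ge(n-1)!\,m!/2^m$, with equality in the central chamber.

*Proof.* We first show that a family of triangles containing a triangle of every triangulation of a convex $(m+2)$-gon has at least $m$ members. The induction resembles the one used for blocking sets of diagonals (see [KS]).

The case $m=1$ is clear, so let $m\ge2$. If the family contains all $m+2$ ears, we are done. Otherwise it omits the ear at some corner $c$. The members avoiding $c$ then meet every triangulation of the polygon with $c$ deleted, so there are at least $m-1$ of them. The fan triangulation from $c$ supplies one more member.

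Next, give each diagonal an arbitrary transverse orientation. This orients the dual tree of every triangulation. We claim that there are at least $m!$ ranked triangulations. Call a triangle a *source* if all diagonals among its sides point away from it. Every triangulation contains a source, so there are at least $m$ sources.

Rank a given source first. Its complement consists of three polygons, possibly empty, with $m_1+m_2+m_3=m-1$ triangles in total. Their ranked triangulations can be chosen and shuffled freely. By induction there are at least
$$\binom{m-1}{m_1,m_2,m_3}m_1!\,m_2!\,m_3!=(m-1)!$$
ways to do so. This proves the claim.

Each trivalent tree has $2^m$ plane structures. For each of the $(n-1)!$ cyclic orders of the legs, the plane trees are the triangulations of an $n$-gon, and $\mathbf x$ orients the diagonals. Thus $2^mN\ge(n-1)!\,m!$.

In the central chamber, a ranked tree read backwards is a sequence of pairwise mergers of $n-1$ objects. So $N=\prod_{k=2}^{n-1}\binom k2$, which gives equality. ∎

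Choose a ranked tree uniformly at random, and write $\mathbf E$ for expectation. Let $\mathcal F_j$ be the information consisting of the branches of $v_1,\dots,v_j$. It determines which of these vertices are adjacent, since two vertices are adjacent exactly when they have complementary branches.

Call an index $i$ *short* if $v_i$ and $v_{i+1}$ are adjacent. Put $\lambda=2\log_2(2n^2)$. The next lemma is the source of the uniformity in $\mathbf x$.

**Lemma 5.** For every $j\ge0$, we have $\mathbf E[\#\{\text{short }i>j\}\mid\mathcal F_j]\le\lambda$.

*Proof.* Assume $j<m-1$, as otherwise there is nothing to prove. Let $\mathcal R$ be the set of ranked trees with prescribed branches at $v_1,\dots,v_j$. For each $i$ with $j<i<m$, partition $\mathcal R$ into pairs and triples as follows.

- If $i$ is not short, pair the ranked tree with the one obtained by exchanging the ranks $i$ and $i+1$.
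- If $i$ is short, contract the edge $v_iv_{i+1}$ and take the three resolutions of the resulting four-valent vertex. In each, give the tail of the new edge rank $i$ and its head rank $i+1$.

These operations preserve the ranks and branches of all other vertices.

A trivalent vertex is either a *join*, with two incoming branches $A,B$, or a *cut*, with two outgoing branches. Define
$$\phi(v)=\log_2(8|A||B|)\ \text{ for a join},\qquad\phi(v)=0\ \text{ for a cut}.$$
Then $0\le\phi\le\lambda/2$. Consider the sum of $\phi(v_{i+1})-\phi(v_i)$ over a pair or a triple. For a pair it is zero. For a triple there are three cases, according to the branches of the four-valent vertex.

1. *Three incoming branches, of sizes $a,b,c$.* Each resolution joins two of them and then joins the third. By the AM–GM inequality, the sum is
$$\log_2\frac{(a+b)(b+c)(c+a)}{abc}\ge3.$$

2. *Two incoming branches $A,B$.* One resolution is the join of $A$ and $B$ followed by a cut. It contributes $-\log_2(8|A||B|)$. Each of the other two is a cut followed by a join whose incoming branches contain $A$ and $B$ respectively. Each of these contributes at least $\log_2(8|A||B|)$. So the sum is at least $3$.

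3. *One incoming branch.* All the vertices involved are cuts, and the sum is zero.

Thus the number of members of $\mathcal R$ for which $i$ is short of type 1 or 2 is at most $\sum_{\mathcal R}\bigl(\phi(v_{i+1})-\phi(v_i)\bigr)$. Summing over $i$ telescopes to at most $|\mathcal R|\lambda/2$.

For type 3, define $\phi^*$ by exchanging "incoming" and "outgoing", and sum $\phi^*(v_i)-\phi^*(v_{i+1})$. This gives the same bound. ∎

**Proof of Theorem B.** By (3) and (4),
$$N=\sum_{T\text{ trivalent}}\ \sum_{F\subseteq E(T)}\ell_{T/F}(1)=\sum_T\tau_T\,\ell_T(1).$$
By Lemma 2, $\mathbf P_0(T)=\tau_T\ell_T(1)/N$ is therefore a probability measure on all trees. Write $\mathbf E_0$ for its expectation. Using (4) again,
$$N\,\mathbf E_0[\delta]=\sum_{T\text{ trivalent}}\sum_F|F|\,\ell_{T/F}(1)=\sum_{T\text{ trivalent}}\ \sum_{\epsilon\in E(T)}e(T/\epsilon).$$
Rankings of $T/\epsilon$ correspond to rankings of $T$ in which the ends of $\epsilon$ are consecutive. So $\mathbf E_0[\delta]$ is the expected number of short indices, which is at most $\lambda$ by Lemma 5.

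By (5), we have $\chi(\mathbf x)/N=\mathbf E_0[\bar a_T(1)/\tau_T]$. Lemma 3 and Jensen's inequality give
$$1\ge\frac{\chi(\mathbf x)}N\ge\Bigl(\frac23\Bigr)^{\lambda}\ge\frac49\,n^{-2.34}.$$
The last expression is at least $n^{-3}$ for $n\ge4$. For $n=3$ we have $\chi=N=1$. Lemma 4 gives the remaining assertions. ∎

## 5. The local limit theorem

All implied constants in this section are absolute, and we may assume that $n$ is large. By Lemma 2 we can write
$$\ell_T(q)=\sum_J\xi_{T,J}\;q^{(|E(T)|-J)/2}\Bigl(\frac{1+q}2\Bigr)^J,\qquad\xi_{T,J}\ge0,$$
where $0\le J\le|E(T)|$ and $J\equiv|E(T)|\pmod 2$. Extend $\mathbf P_0$ to pairs by $\mathbf P_0(T,J)=\tau_T\xi_{T,J}/N$. We will show that $J$ concentrates near $n/3$.

Call the window $\{v_i,\dots,v_{i+3}\}$ of a ranked tree *bad* if two of its vertices are adjacent. Let $Y$ be the number of bad windows.

**Lemma 6.** With $K=72\lambda+3$, we have $\mathbf E\binom Yk\le K^k$ for all $k\ge0$.

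*Proof.* In a bad window, contract an edge, rank the resulting oriented forest on three vertices, and expand the edge again. This reranks only the four vertices of the window, and makes one of $i,i+1,i+2$ short. For a fixed window, this operation is at most $24$-to-one.

Each index is involved in at most three windows. So Lemma 5 shows that, given $\mathcal F_j$, the expected number of bad windows starting after $j$ is at most $72\lambda$.

Whether window $i$ is bad is determined by $\mathcal F_{i+3}$. Given $\mathcal F_{i+3}$, the expected number of later bad windows is at most $K$. Now sum over increasing $k$-tuples of bad windows, conditioning successively to remove the last index. ∎

**Lemma 7.** There is an absolute constant $A$ such that
$$\mathbf P_0\bigl(|J-n/3|>A\sqrt{n\log n}\bigr)\le n^{-5}.$$

*Proof.* Let $\theta\in\mathbb C$ with $|\theta|\le1/20$. Put $q=e^\theta$ and $z=e^{\theta/2}$.

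*Step 1: an exact formula.* By the definition of $\xi$ and by (4),
$$Nz^d\,\mathbf E_0\bigl[\cosh(\theta/2)^J\bigr]=\sum_{T\text{ trivalent}}\sum_Fz^{|F|}\ell_{T/F}(q)=\sum_{T\text{ trivalent}}\sum_G(z-1)^{|G|}f_{T/G}(q).$$
Expand $f_{T/G}$. The terms correspond to ordered partitions $(B_1,\dots,B_k)$ of $V(T)$ that increase weakly along edges, with $G$ the set of edges inside blocks.

For a block $B$, let $\varepsilon(B)$ be the number of edges of the induced forest, and let $e(B)$ be its number of rankings. The ordered partition is refined by exactly $\prod_i e(B_i)$ rankings of $T$. Share its weight equally among them. This gives
$$\mathbf E_0\bigl[\cosh(\theta/2)^J\bigr]=z^{-d}\,\mathbf E[W_m]. \tag{6}$$
Here $W_j$ is the sum of $\prod_B\omega(B)$ over all partitions of $v_1,\dots,v_j$ into intervals, and
$$\omega(B)=\frac{(z-1)^{\varepsilon(B)}(q-1)^{|B|-1-\varepsilon(B)}}{e(B)}.$$

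*Step 2: estimating $W_m$.* Since $\varepsilon(B)\le|B|-1$, we have $|\omega(B)|\le10^{1-|B|}$, and $\omega(B)$ is divisible by $\theta^{|B|-1}$. Put $W_0=1$ and $\rho_j=W_j/W_{j-1}$. Removing the last interval gives
$$\rho_j=1+\sum_{k=1}^{j-1}\frac{\omega(\{v_{j-k},\dots,v_j\})}{\rho_{j-1}\cdots\rho_{j-k}}. \tag{7}$$
By induction, $|\rho_j-1|\le\sum_{k\ge1}5^{-k}=1/4$. In particular the ratios are defined. The functions $\log\rho_j$ are holomorphic and uniformly bounded on the disc, and they vanish at $\theta=0$. Hence $\log\rho_j=O(|\theta|)$.

An interval with $k+1$ vertices and no edges has weight $(q-1)^k/(k+1)!$. The function $\rho=(q-1)/\theta$ satisfies
$$\rho=1+\sum_{k\ge1}\frac{(q-1)^k}{(k+1)!\,\rho^k}.$$
Suppose the window $\{v_{j-3},\dots,v_j\}$ is not bad. Comparison with (7) gives $\rho_{j-3+a}\equiv\rho\pmod{\theta^{a+1}}$, successively for $a=0,1,2,3$. Cauchy's estimates then give
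$$\log\rho_j=\theta/2+\theta^2/24+O(|\theta|^4).$$
This holds for all but at most $Y+3$ indices $j$. Therefore
$$z^{-d}W_m=\exp\Bigl(\frac{n\theta^2}{24}+O\bigl(n|\theta|^4+(1+Y)|\theta|\bigr)\Bigr). \tag{8}$$

*Step 3: both tails.* Put $\eta=\sqrt{(\log n)/n}$ and take $\theta^2=\pm\eta$. Then $n|\theta|^4=\log n$. For fixed $c>0$ and large $n$, Lemma 6 gives
$$\mathbf E\,e^{c|\theta|Y}\le\sum_{k\ge0}K^k\bigl(e^{c|\theta|}-1\bigr)^k\le2.$$
Moreover, $\cosh(\theta/2)$ is real and positive, with logarithm $\pm\eta/8+O(\eta^2)$. Since $J\le n$, equations (6) and (8) yield
$$\mathbf E_0\exp\bigl(\pm\eta(J-n/3)/8\bigr)\le n^{O(1)}.$$
As $\eta\sqrt{n\log n}=\log n$, Markov's inequality finishes the proof. ∎

**Proof of Theorem C.** We proved $\gamma$-positivity in §3. By (5), $\mathbf P_1(T,J)=\bar a_T(1)\xi_{T,J}/\chi(\mathbf x)$ is a probability measure. Theorem B and Lemma 3 give
$$\mathbf P_1(T,J)\le n^3\,(3/4)^{\delta(T)}\,\mathbf P_0(T,J).$$
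By this inequality and Lemma 7, with $\mathbf P_1$-probability $1-O(n^{-2})$ we have both $\delta=O(\log n)$ and $|J-n/3|\le A\sqrt{n\log n}$.

Now expand $\bar a_T$ in (5) in its $\gamma$-basis as well. This gives
$$\frac{P_{\mathbf x}(q)}{\chi(\mathbf x)}=\mathbf E_1\Bigl[q^{(d-J^*)/2}\Bigl(\frac{1+q}2\Bigr)^{J^*}\Bigr]$$
for a random variable $J^*\equiv d\pmod2$ with $J\le J^*\le J+\delta\le d$. Thus the Betti distribution is a mixture of symmetric binomial distributions, all centred at $d/2$. Moreover, $J^*=n/3+O(\sqrt{n\log n})$ with probability $1-O(n^{-2})$.

The variance of the mixture is $\mathbf E_1[J^*]/4$, which is as claimed. The de Moivre–Laplace theorem gives, uniformly in $y$ with $j/2+y\in\mathbb Z$,
$$2^{-j}\binom j{j/2+y}=\sqrt{\frac2{\pi j}}\,e^{-2y^2/j}+O(j^{-3/2}).$$
The derivative of the main term with respect to $j$ is $O(j^{-3/2})$, uniformly in $y$. So replacing $j=J^*$ by $n/3$ costs $O(\sqrt{\log n}/n)$, and the exceptional event contributes $O(n^{-2})$. Take $y=k-d/2$. ∎

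## 6. The central chamber

**Proof of Theorem D.** Let $G(t)=\sum_{n\ge2}\chi_nt^n/n!$. The recursion of [KK, Corollary B(2)] is equivalent to the formal identity $G=\nu\cdot(1+G')$.

We have $1/\nu(t)=2t^{-2}+\frac23t^{-1}+O(1)$, so $\beta$ and $1/\beta$ are analytic near $0$. The series $H=\beta G=\sum_{n\ge2}H_nt^n$ satisfies
$$t^2H'=\bigl(2+\tfrac23t\bigr)H-t^2\beta.$$
Comparing coefficients gives $2H_n=(n-\frac53)H_{n-1}+\beta_{n-2}$. Hence
$$H_n=2^{1-n}\,\Gamma(n-\tfrac23)\sum_{k=0}^{n-2}\frac{2^k\beta_k}{\Gamma(k+\frac43)}.$$

Choose $B\ge1$ with $|\beta_k|,|\tilde\beta_k|\le B^k$ for all $k$. We use the inequality $\Gamma(y+i)\ge i!\,\Gamma(y)$, valid for $y\ge1$ and integers $i\ge0$. It shows that the series defining $C$ converges, and that
$$H_n=C\,2^{1-n}\,\Gamma(n-\tfrac23)+O(B^n).$$
Since $G=H/\beta$, we obtain
$$\frac{\chi_n}{n!}=C\,2^{1-n}\sum_{j=0}^{n-2}2^j\tilde\beta_j\,\Gamma(n-j-\tfrac23)+O(nB^n). \tag{9}$$
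By the same inequality, the terms with $j\ge p$ in the sum total at most $(2B)^pe^{2B}\,\Gamma(n-p-\frac23)$ in absolute value.

By Theorem B, $\chi_n/n!$ is positive and grows faster than any exponential. So (9) forces $C>0$, and the expansion follows. ∎

As a numerical check, Kannan's table gives $2^{18}\chi_{19}/(19!\,18!)\approx0.1834$. The first three terms of the expansion also give $0.1834$.

## 7. Chern numbers

Kannan's remaining conjecture [Ka, §4.4] says that the Chern–Schwartz–MacPherson numbers of $\overline{\mathcal M}(\mathbf x)$ are polynomial in $\mathbf x$ on each chamber.

**Proposition 8.** This conjecture fails for $n=5$.

*Proof.* Take $\mathbf x=(a+3,-a,-1,-1,-1)$ with $a>0$ even. These vectors all lie in the central chamber. The space $\overline{\mathcal M}(\mathbf x)$ corresponds to subdividing the cones of edge lengths along the loci where two vertices have equal tropical image [CMR].

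Here exactly three cones are subdivided, namely those whose middle vertex carries the positive leg. Each is cut along $(a+1)l_1=2l_2$. So $\overline{\mathcal M}(\mathbf x)$ is the weighted blow-up of $\overline{\mathcal M}_{0,5}$ at three points, with coprime weights $(2,a+1)$. Each exceptional curve has discrepancy $a+2$ and self-intersection $-1/(2(a+1))$.

The singular locus is finite, so restriction to the smooth locus shows that $c_1^{\mathrm{SM}}$ is the anticanonical class. Since $\overline{\mathcal M}_{0,5}$ is a del Pezzo surface of degree $5$,
$$(c_1^{\mathrm{SM}})^2=5-\frac{3(a+2)^2}{2(a+1)}.$$
This does not agree with any polynomial in $a$ on the positive even integers. ∎

## References

- [ACM] P. Aluffi, S. Chen, M. Marcolli, *Log concavity of the Grothendieck class of $\overline{\mathcal M}_{0,n}$*, 2024.
- [At] C. Athanasiadis, *Flag subdivisions and $\gamma$-vectors*, Pacific J. Math. 259 (2012).
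- [CFL] B. Coron, L. Ferroni, S. Li, *Chow polynomials of rank-uniform labeled posets*, preprint, 2025.
- [CK] J. Choi, Y.-H. Kiem, *Asymptotic distribution of the Betti numbers of $\overline{\mathcal M}_{0,n}$*, arXiv:2601.08369.
- [CL] R. Cheng, W. Lin, *Inequalities for Chow polynomials and Chern numbers of matroids*, arXiv:2603.21680.
- [CMR] R. Cavalieri, H. Markwig, D. Ranganathan, *Tropical compactification and the Gromov–Witten theory of $\mathbb P^1$*, Selecta Math. 23 (2017).
- [DRZ] P. Devkota, A.-A. Robotis, A. Zahariuc, *Multiscale differentials and wonderful models*, arXiv:2504.11534.
- [Ge] E. Getzler, *Operads and moduli spaces of genus 0 Riemann surfaces*, in The Moduli Space of Curves, Birkhäuser, 1995.
- [GP] E. Getzler, R. Pandharipande, *The Betti numbers of $\overline{\mathcal M}_{0,n}(r,d)$*, J. Algebraic Geom. 15 (2006).
- [GS] G. Gaiffi, M. Serventi, *Poincaré series for maximal De Concini–Procesi models of root arrangements*, Rend. Lincei Mat. Appl. 23 (2012).
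- [Ka] S. Kannan, *Moduli of relative stable maps to $\mathbb P^1$: cut-and-paste invariants*, arXiv:2202.05617.
- [Ke] S. Keel, *Intersection theory of moduli space of stable $n$-pointed curves of genus zero*, Trans. Amer. Math. Soc. 330 (1992).
- [KK] S. Kannan, L. Kühne, *The $\mathbb S_n$-equivariant Chow polynomial of the braid matroid*, arXiv:2504.19829.
- [KS] C. Keller, Y. Stein, *Blockers for triangulations of a convex polygon and a geometric Maker–Breaker game*, arXiv:1801.00324.
- [R] C. Rust, *Cut and paste invariants of moduli spaces of stable maps to toric surfaces*, arXiv:2604.26000.
- [St] R. Stanley, *Subdivisions and local $h$-vectors*, J. Amer. Math. Soc. 5 (1992).
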